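\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Off-Shell Actions for All Massive Supermultiplets\\ without Central Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a preprint of 1971, translated in \cite{L}, Likhtman constructed massive representations of the $N=1$ supersymmetry algebra. He proved that their bosonic and fermionic states are equal in number, and he realized the two lowest massive multiplets on free fields. The representations were later found for every $N$ \cite{SS}. A harder question is whether they all follow from local actions with finitely many fields on which the algebra closes off shell.

Singh and Hagen settled the corresponding question without supersymmetry \cite{SH}. For $N=1$, Zinoviev treated all superspins with transformations that close on shell \cite{Z}. Off-shell actions were obtained for superspins $1$ and $3/2$ (see \cite{BGKP} and references therein), and Koutrolikos reached all half-integer superspins \cite{K}. The recent accounts \cite{BFK,Za} list no off-shell action for integer superspin above $1$. For $N=2$ there are actions for the lowest massive multiplet \cite{Ku}. There are also harmonic superspace actions, with infinitely many component fields, for higher-spin multiplets with a central charge \cite{Za}. I know of no general construction for $N\ge2$. In the massless case a counting argument stands in the way \cite{SR}.

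This paper answers the question for massive multiplets without central charges. For every $N$ and every superspin, two chiral superfields are enough. With unconstrained superfields the answer is different: the possible spectra are exactly those that obey certain sum rules, which extend Likhtman's equality.

\section{INTRODUCTION}

We work in four dimensions with the conventions of \cite{WB},
\begin{equation}
\{D^i_\alpha,\bar D_{j\dot\beta}\}=-2i\delta^i_j\partial_{\alpha\dot\beta},\qquad
\{D,D\}=\{\bar D,\bar D\}=0,\qquad i,j=1,\dots,N,
\end{equation}
where $N\geq1$. We write $t=\Box$. The irreducible multiplet of mass $m>0$ and superspin $Y$ is denoted by $(m,Y)$, and its highest spin is $Y+N/2$. A \emph{spectrum} is a finite list of multiplets $(m_r,Y_r)$. To a spectrum we attach the polynomial $q(t)=\prod(1-t/m^2)$, in which each distinct mass occurs once.

An operator is \emph{local} if it is a Lorentz covariant matrix of polynomials in $D,\bar D,\partial$. It may mix superfields with their conjugates. Consider a real action $S=\frac12\langle\Phi,K\Phi\rangle$ for finitely many superfields, where the bracket is a superspace integral and $K=K^*$ is local. The star denotes the adjoint for this bracket. We say that $S$ \emph{realizes} the spectrum if:
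\begin{itemize}
\item[(i)] there is a local operator $G$ with $KG=GK=q(\Box)$;
\item[(ii)] the positive-frequency solutions of $K\Phi=0$ form the direct sum of the multiplets $(m_r,Y_r)$;
\item[(iii)] the scalar product of these states, defined by the residues of $K^{-1}$, is positive.
\end{itemize}
Condition (i) says that the propagator has simple poles at the given masses and no others. It excludes gauge freedom, massless modes and tachyons. Condition (iii) excludes ghosts. Off-shell closure is automatic for the superfields used below.

We shall prove three statements.

\medskip\noindent\textbf{A.} \emph{Every multiplet $(m,Y)$ is realized by an explicit $SU(N)$ invariant action for chiral superfields $W_{\alpha_1\dots\alpha_{2Y}}$. One superfield suffices if $N+2Y$ is even, and two suffice if it is odd.}

\medskip\noindent\textbf{B.} \emph{A spectrum can be realized by finitely many unconstrained superfields if and only if}
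\begin{equation}\label{rules}
\sum_r(-1)^{2Y_r}\,\frac{(2Y_r+1)^{2k+1}}{m_r^{2l}}=0
\qquad\text{for all } k\ge0,\ l\ge1,\ k+l\le N-1 .
\end{equation}

\medskip\noindent\textbf{C.} \emph{For $N=1$, every integer superspin $s\ge1$ is realized by the explicit action (\ref{intaction}). It contains one real tensor superfield of rank $s$ and one auxiliary superfield of rank $s-1$.}

\medskip
Statement B is proved in Secs.~3 and 4, C in Sec.~5, and A in Sec.~6. The last two are direct calculations and do not depend on B.

\section{THE SPACE OF SUPERFIELDS AND THE REDUCED MATRICES}

Let the unconstrained superfields, together with their conjugates, take values in a finite-dimensional Lorentz representation $V$. Take a plane wave at rest with frequency $\omega=\lambda^2$, so that $t=\lambda^4$. Then $D=\sqrt2\,\lambda a$ and $\bar D=\sqrt2\,\lambda a^\dagger$, where $a,a^\dagger$ are $2N$ fermionic oscillators. Write $[j]$ for the representation of spin $j$. The Fock space of the oscillators is
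\[
\cF=\cF_1^{\otimes N},\qquad \cF_1=[0]\oplus[\tfrac12]\oplus[0].
\]
The functions of $\theta,\bar\theta$ form $\cF'\otimes\cF$, where $\cF'$ is a copy of $\cF$ that carries the supercharges. Decompose
\begin{equation}
\cF\otimes V=\bigoplus_Y[Y]\otimes M_Y .
\end{equation}
Each $\cF'\otimes[Y]$ is the space of rest states of a multiplet of superspin $Y$ \cite{SS,SG}.

By Schur's lemma, a local operator $X$ acts through matrices $X_Y(\lambda)$ on the spaces $M_Y$. These matrices are polynomial in $\lambda$. We denote their traces and determinants by $\tr_YX$ and $\det_YX$. The number of multiplets $(m,Y)$ among the solutions is $\dim\ker K_Y(\sqrt m)$.

Two remarks will take care of condition (iii). First, the residue of $K^{-1}$ at a simple pole defines a nondegenerate Hermitian form on the positive-frequency solutions. This form is invariant, because the action is real and supersymmetric. On an irreducible multiplet it is therefore a nonzero real multiple of the Wigner scalar product. So if there is only one multiplet, (iii) holds for one of the two overall signs of the action.

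Second, suppose that
\begin{equation}\label{congr}
K=g^*K_0\,g,
\end{equation}
where $K_0$, $g$ and $g^{-1}$ are local up to negative powers of $\Box$. On a mass shell these powers are numbers. Hence $g$ maps the massive solutions for $K$ bijectively onto those for $K_0$. It preserves the residue form, since $K^{-1}=g^{-1}K_0^{-1}(g^*)^{-1}$. Given (i), conditions (ii) and (iii) may thus be checked on $K_0$.

\section{RESTRICTIONS ON THE MASSES AND THE NUMBER OF PARTICLES}

We show that (i) and (ii) imply (\ref{rules}) for unconstrained superfields of any Lorentz type.

Let us first determine $\det_YK$. The element $(-1,1)$ of the complex Lorentz group $SL_2\times SL_2$ acts as $(D,\bar D,\partial)\to(-D,\bar D,-\partial)$. Conjugation by a suitable phase of the oscillator number acts as $(D,\bar D)\to(-iD,i\bar D)$. Together they produce the substitution $\lambda\to i\lambda$, and both commute with rotations. Hence $K_Y(i\lambda)$ is similar to $K_Y(\lambda)$, and $\det_YK$ is a polynomial in $t$.

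By (i), this polynomial vanishes only at the zeros of $q$. In particular $K(0)$ is invertible. The inverse matrix has at most simple poles, so the order of each zero equals the dimension of the kernel. Condition (ii) now gives
\begin{equation}\label{det}
{\det}_Y\big(K(0)^{-1}K(\lambda)\big)=\prod_{r:\,Y_r=Y}\Big(1-\frac t{m_r^2}\Big).
\end{equation}

Introduce
\[
c=2\cos\frac\varphi2,\qquad
\chi_Y=\frac{\sin(Y+\frac12)\varphi}{\sin\frac12\varphi},\qquad
Z_l=\sum_r(-1)^{2Y_r}\frac{\chi_{Y_r}}{m_r^{2l}} .
\]
The character $\chi_Y$ is a polynomial in $c$ of degree $2Y$. For a rotationally invariant operator on $\cF\otimes V$ put
\[
\Theta(X)=\mathrm{Tr}\big[(-1)^{2J}e^{i\varphi J_3}X\big]=\sum_Y(-1)^{2Y}\chi_Y\,\tr_YX .
\]
Taking the logarithm of (\ref{det}) as a power series in $\lambda$, we get
\begin{equation}\label{log}
\Theta\big(\log K(0)^{-1}K(\lambda)\big)=-\sum_{l\ge1}\frac{t^l}{l}\,Z_l .
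\end{equation}

Each oscillator in $K$ comes with a factor $\lambda$. The coefficient of $\lambda^{4l}$ in the logarithm is therefore a sum of normally ordered monomials of degree at most $4l$, multiplied by matrices on $V$.

For such a monomial the trace over $\cF$ factorizes over the $2N$ modes. A mode that carries only $a$, or only $a^\dagger$, gives zero. A mode that carries $a^\dagger a$ gives $-e^{\pm i\varphi/2}$, and there are at most $2l$ such modes. Each remaining mode gives $1-e^{\pm i\varphi/2}=O(\varphi)$. This is the counting of spinor derivatives familiar from supergraphs \cite{GSR}. It follows that
\begin{equation}\label{order}
Z_l=O(\varphi^{2N-2l}),\qquad 1\le l\le N-1 .
\end{equation}
Multiplying by $\sin\frac12\varphi$ and expanding in $\varphi$, we see that (\ref{order}) is equivalent to (\ref{rules}). It is also equivalent to the divisibility of $Z_l$ by $(2-c)^{N-l}$. This proves the necessity in B.

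The graded character of $\cF'$ is $(2-c)^N$. The rules can therefore be written as sums over all particles, of spin $j$ and mass $m$:
\[
\sum(-1)^{2j}(2j+1)^{2k+1}m^{-2l}=0,\qquad k\geq 0,\quad l\ge1,\quad k+l\le2N-1 .
\]
The relations with $k\le N-1$ hold in each multiplet separately. They are Likhtman's equality ($k=0$) and the known spin sum rules \cite{FSG}. The others connect different multiplets.

For $N=1$ there is no condition. For $N=2$ there is one, $\sum_r(-1)^{2Y_r}(2Y_r+1)/m_r^2=0$. For $N\ge2$ a single multiplet never satisfies (\ref{rules}).

Moreover, $Z_1$ is a nonzero polynomial of degree $2\max Y_r$ that is divisible by $(2-c)^{N-1}$. So every nonempty spectrum realized by unconstrained superfields contains a spin $j\ge N-\frac12$. By B this bound is attained: take equal masses and the superspins contained in $\cF_1^{\otimes(N-1)}$.

\section{EXISTENCE OF THE ACTION WHEN THE RESTRICTIONS ARE SATISFIED}

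Assume (\ref{rules}). We shall write down a nonlocal operator with the required spectrum and then remove its singularity at $\Box=0$ by a transformation (\ref{congr}). The method is the patching by elementary matrices used in algebraic $K$-theory.

\medskip\noindent\emph{The algebra of local operators.}
Let $V_s$ be the real symmetric traceless tensors of rank $s$. Under rotations $V_s=[0]\oplus\dots\oplus[s]$. We take
\[
V=V'\oplus V'',\qquad V'=\bigoplus_rV_{\lfloor Y_r\rfloor},\qquad V''=\bigoplus_{s\le\max Y_r}V_s .
\]
The bracket is the full superspace integral of the contraction of indices, with a sign $\epsilon_r=\pm1$ on the $r$-th summand of $V'$.

Let $\cA$ be the algebra of real local operators on $V$. It is graded by mass dimension. The dimension is an integer, since spinor derivatives act on tensor superfields in pairs.

The complexification $\cA_{\mathbb C}$ consists of the polynomial covariants of the momentum under the complex Lorentz group. Such covariants form a finitely generated module over the invariants $\mathbb C[t]$, and this module has no torsion. Thus $\cA$ has a finite homogeneous basis over $\mathbb R[t]$.

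The complex quadric $t=1$ is a single orbit, whose stabilizer is the complex rotation group. A covariant on this orbit is the same thing as a rotationally invariant value at the rest point. By complete reducibility it extends to a polynomial covariant, uniquely modulo $t-1$. Therefore $\cA_{\mathbb C}/(t-1)\cong\prod_Y\mathrm{End}\,M_Y$. A basis element of dimension $d$ has $X_Y=\omega^dX_Y|_{\omega=1}$, so
\begin{equation}\label{split}
\cA\otimes_{\mathbb R[t]}\mathbb C((\omega))\cong\prod_Y\mathrm{End}\,M_Y\otimes\mathbb C((\omega)).
\end{equation}
Here double parentheses denote formal Laurent series.

Put $\hat\cA=\cA\otimes_{\mathbb R[t]}\mathbb R[[t]]$ and $\mathcal B=\hat\cA[1/t]$. Comparing coefficients in a basis gives
\begin{equation}\label{cap}
\cA[1/t]\cap\hat\cA=\cA .
\end{equation}

We need the following fact: \emph{if $\kappa\in\mathcal B$ has $\det_Y\kappa=1$ for all $Y$, then $\diag(\kappa,1)$ is a product of triangular $2\times2$ matrices over $\mathcal B$ with unit diagonal.}

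Indeed, by (\ref{split}) the algebra $\mathcal B$ is semisimple over $\mathbb R((t))$, and $\kappa$ has reduced norm one in each simple factor. Finite extensions of $\mathbb C((t))$ have trivial Brauer group \cite{GS}. Each factor therefore splits when $i$ is adjoined to its centre, and has index at most two.

In a central simple algebra of square-free index over an infinite field, every element of reduced norm one is a product of multiplicative commutators (Wang's theorem \cite{W,GS}). Over any ring, $\diag(\kappa,1)$ is a product of triangular matrices with unit diagonal when $\kappa$ is a commutator (Whitehead's lemma \cite{M}). The fact follows.

\medskip\noindent\emph{The nonlocal operator.}
The operators
\begin{equation}\label{Gamma}
\Gamma_i=-\tfrac14\big((D^i)^2+\bar D_i^2\big),\qquad \Gamma_i^3=t\,\Gamma_i,
\end{equation}
are real and self-adjoint, and they commute with each other. On the $i$-th factor $\cF_1$, the operator $\Gamma_i$ annihilates the doublet and has eigenvalues $\pm\omega$ on the two singlets.

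Let $P_s$ be the projector on spin $s$ in $V_s$. Let $T_s$ be the projector on the top superspin $s+\frac12$ of $V_s$ with respect to the first supersymmetry alone. These standard projectors \cite{SG} are real polynomials in the spin and superspin Casimir operators. They are self-adjoint elements of $\cA[1/t]$.

Put $R_i=(\Gamma_i^2+\Gamma_i\Gamma_N)/2t$. On states with $\Gamma_N=\pm\omega$, it equals one if $\Gamma_i=\Gamma_N$ and zero otherwise. For a multiplet $(m,Y)$, define on $V_s$ with $s=\lfloor Y\rfloor$
\[
\Lambda=\begin{cases}
\Gamma_NP_sR_1\cdots R_{N-1}/m,& Y=s,\\
\Gamma_NT_sR_2\cdots R_{N-1}/m,& Y=s+\frac12,\ N\ge2,\\
t\,T_s/m^2,& Y=s+\frac12,\ N=1 .
\end{cases}
\]
The factors commute, so $\Lambda=\Lambda^*$. The operator $\Lambda$ is diagonalizable at rest and vanishes on all superspins except $Y$. On $M_Y$ its nonzero eigenvalues are simple. They are $\pm\omega/m$ in the first two cases and $t/m^2$ in the third.

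Let $K_0$ be $1-\Lambda_r$ on the $r$-th summand of $V'$, and $1$ on $V''$. The $r$-th block describes exactly the multiplet $(m_r,Y_r)$, and we choose $\epsilon_r$ to make its norm positive.

With $y=t/m^2$, the inverse of $1-\Lambda$ is $1+(\Lambda+\Lambda^2)/(1-y)$ in the first two cases and $1+\Lambda/(1-y)$ in the third. Thus $qK_0^{-1}\in\cA[1/t]$.

Since $\Lambda^3=y\Lambda$ or $\Lambda^2=y\Lambda$, the binomial series $h=K_0^{1/2}$ defines a self-adjoint element of $\mathcal B$. Its determinants are
\begin{equation}\label{deth}
{\det}_Yh=\prod_{r:\,Y_r=Y}(1-t/m_r^2)^{1/2}.
\end{equation}

\medskip\noindent\emph{A regular operator with the same determinants.}
The sum rules are used only in this step. Fix $l\ge1$ and put $\nu=\min(l,N)$. On $V_s$ consider the local operators
\[
t^{l-\nu}\,\Gamma_1^2\Gamma_2^2\cdots\Gamma_\nu^2,\qquad
t^{l-\nu}\,(t-\Gamma_1^2)\Gamma_2^2\cdots\Gamma_\nu^2 .
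\]
Both have dimension $2l$. Their values of $\Theta$ are
\[
2^{\nu-1}t^l(2-c)^{N-\nu}(\chi_0+\chi_1+\dots+\chi_s)
\]
multiplied by $2$ and by $-c$, respectively.

The sum $\chi_0+\chi_1+\dots+\chi_s$ is an even polynomial in $c$ of degree $2s$. By (\ref{order}), $Z_l$ is $(2-c)^{N-\nu}$ times a real polynomial of degree at most $2\max Y_r$. Hence some real combination $X_l$ of these operators, acting on $V''$, has $\Theta(X_l)=-t^lZ_l/2l$.

The series $u=\exp\sum_{l\geq1}X_l$ converges in $\hat\cA$ and is invertible there. The characters $\chi_Y$ are linearly independent, so comparison with (\ref{deth}) gives $\det_Yu=\det_Yh$ for every $Y$.

\medskip\noindent\emph{Removal of the singularity.}
Apply the fact proved above to $\kappa=h^{-1}u$. In each triangular factor, truncate the Laurent series of the off-diagonal entry at a high order. The product of the truncated factors is a matrix $g\in GL_2(\cA[1/t])$. By raising the order we can make
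\[
v=\diag(h,1)\,g
\]
agree with $\diag(u,1)$ modulo any prescribed power of $t$. In particular we can arrange that $v\in GL_2(\hat\cA)$.

On the superfields with values in $V\oplus V$, define
\[
K=g^*\diag(K_0,1)\,g=v^*v .
\]
The first expression has entries in $\cA[1/t]$, and the second has entries in $\hat\cA$. By (\ref{cap}), $K$ is local. The same argument applies to $qK^{-1}$, which gives (i). Conditions (ii) and (iii) follow from Sec.~2. This completes the proof of B.

\section{THE MULTIPLETS OF INTEGER SUPERSPIN FOR $N=1$}

In this case there is a short closed formula. Let $H$ and $U$ be real unconstrained superfields with values in $V_s$ and $V_{s-1}$. Put $z=\Gamma_1/m$ and $y=\Box/m^2$, so that $z^3=yz$.

Let $d:V_{s-1}\to V_s$ be the symmetrized traceless gradient. Its adjoint $d^*$ is minus the divergence. By covariance,
\[
d^*d=-\Box\sum_{j=0}^{s-1}\mu_j\Pi_j ,
\]
where $\Pi_j$ is the projector on spin $j$ in $V_{s-1}$. The numbers $\mu_j$ are positive, because $d$ is injective at nonzero real Euclidean momentum. The recurrence relation for spherical harmonics on $S^3$ gives $\mu_j=(s-j)(s+j+1)/2s^2$.

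Each $\Pi_j$ is a polynomial of degree at most $s-1$ in the square of the Pauli--Lubanski vector divided by $\Box$. Hence $\Box^{s-1}\Pi_j$ is local. Since $z^{2s-1}=y^{s-1}z$, the operator
\[
B=\frac{z^{2s-1}}m\;d\sum_j\mu_j^{-1/2}\Pi_j
\]
is local too. It commutes with $z$ and satisfies $B^*B=-yz^{4s-2}=-z^{4s}$.

The action is
\begin{equation}\label{intaction}
S=\pm\frac12\int d^4x\,d^4\theta\,\Big\{H\cdot(1-z)H+2H\cdot BU+U\cdot\big(1+z+\dots+z^{4s-1}\big)U\Big\}.
\end{equation}
Omit the overall sign from $K$. Using $B^*B=-z^{4s}$, one checks by multiplication that
\[
K^{-1}=\begin{pmatrix}(1-z)^{-1}(1+BB^*)&-B\\-B^*&1-z\end{pmatrix},\qquad
(1-z)^{-1}=1+\frac{z+z^2}{1-y}.
\]
This proves (i).

The second row of $K^{-1}$ is local, so the equations of motion imply $U=0$. They then reduce to $zH=H$ and $B^*H=0$, that is, to
\[
-\tfrac14(D^2+\bar D^2)H=mH,\qquad \partial^{\mu}H_{\mu\mu_2\dots\mu_s}=0 .
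\]
The first equation implies $\Box H=m^2H$ and selects one singlet in $\cF_1$. The second selects spin $s$ in $V_s$. Exactly one multiplet $(m,s)$ remains, and the sign in (\ref{intaction}) is chosen as in Sec.~2. This proves C.

\section{REALIZATION OF AN ARBITRARY MULTIPLET BY CHIRAL SUPERFIELDS}

We return to arbitrary $N$ and put $n=N+2Y$. Let $W_{\alpha_1\dots\alpha_{2Y}}$ be symmetric in its indices, with $\bar D_{i\dot\alpha}W=0$. It is commuting for integer $Y$ and anticommuting otherwise. It has $2^{2N}(2Y+1)$ complex components, which obey no differential constraints.

At rest, $W$ and $\bar W$ each carry one copy of $\cF'\otimes[Y]$. The reduced matrices for one such superfield are therefore $2\times2$.

We use the real symmetric bracket
\[
\langle W,W'\rangle=\mathrm{Re}\int d^4x\,d^{2N}\theta\;W^{\alpha_1\dots\alpha_{2Y}}W'_{\alpha_1\dots\alpha_{2Y}}
\]
and the conjugation of Siegel and Gates \cite{SG}, taken without its nonlocal normalization:
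\[
(CW)_{\alpha_1\dots\alpha_{2Y}}=\prod_{i=1}^N\big(-\tfrac14\bar D_i^2\big)\;
i\partial_{\alpha_1\dot\beta_1}\cdots i\partial_{\alpha_{2Y}\dot\beta_{2Y}}\,\bar W^{\dot\beta_1\dots\dot\beta_{2Y}} .
\]
The operator $C$ is local and preserves chirality. Both $C$ and the bracket are $SU(N)$ invariant. They satisfy
\begin{equation}\label{C}
Ci=-iC,\qquad C^2=\Box^n,\qquad C^*=C,\qquad i^*=i .
\end{equation}

To obtain the second relation, note that each supersymmetry contributes $\frac1{16}\bar D^2D^2=\Box$ on a chiral superfield. Each index contributes the square of the Majorana operator $\psi_\alpha\mapsto i\partial_{\alpha\dot\beta}\bar\psi^{\dot\beta}$, which is also $\Box$.

For the third relation, $\langle W,CW'\rangle$ is the real part of $\int d^4x\,d^{4N}\theta\,W(i\partial)^{2Y}\bar W'$. Integration by parts shows that this form is Hermitian. The first and last relations are immediate.

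As before, let $y=\Box/m^2$. The simplest choice $K=1-C/m^n$ leads to $y^n=1$, which has unwanted roots for $n>1$. This is the familiar defect of Weinberg's equations \cite{We}. It can be removed as follows.

\medskip\noindent\emph{Even $n$.}
The polynomial $1-y+y^n$ is positive on the real line: for $y<1$ the term $1-y$ is positive, and for $y\ge1$ we have $y^n\ge y$. Let $f(y)$ be the monic polynomial whose roots are its $n/2$ roots in the upper half-plane. Let $\bar f$ have the conjugate coefficients, so that $f\bar f=1-y+y^n$. Put
\[
K=f(y)+C/m^n,\qquad G=\bar f(y)-C/m^n .
\]
By (\ref{C}), $K=K^*$ and $KG=GK=f\bar f-y^n=1-y$. This is (i).

The reduced matrix has diagonal entries $f$ and $\bar f$, and the product of its off-diagonal entries is $y^n$. At $y=1$ it has rank one, which gives (ii). Thus, with the sign chosen as in Sec.~2,
\begin{equation}\label{even}
S=\pm\frac12\Big\{\mathrm{Re}\int d^4x\,d^{2N}\theta\;Wf\Big(\frac\Box{m^2}\Big)W
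+\frac1{m^n}\int d^4x\,d^{4N}\theta\;W(i\partial)^{2Y}\bar W\Big\}
\end{equation}
realizes $(m,Y)$.

For $n=2$ one may instead take $K=1-y/2+C/2m^2$. This is the form of the known actions for the massive $N=1$ and $N=2$ tensor multiplets \cite{Si,Ku}, which (\ref{even}) generalizes. For $N=4$ and $Y=0$, a single chiral scalar superfield with $f\bar f=1-y+y^4$ describes the massive spin-two multiplet of $128+128$ states.

\medskip\noindent\emph{Odd $n$.}
Introduce
\[
x=\frac{C}{m\,\Box^{(n-1)/2}},\qquad x^2=y,\qquad xi=-ix,\qquad x^*=x .
\]
Work in the ring generated over $\mathbb R$ by $i$ and $x$. The even powers of $x$ are local. So are all powers $x^k$ with $k\ge n$, because $x^n=C/m^n$. The multiples of $x^n$ form a two-sided ideal that is stable under the star. Hence an element is local whenever it is congruent modulo $x^n$ to an even polynomial in $x$.

Let $\xi(x)$ and $\eta(x)$ be the Taylor polynomials of degree $n-1$ of $(1-x)^{-1/4}$ and $(1-x)^{1/4}$. For a pair of chiral superfields define
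\[
w=\begin{pmatrix}\xi&\xi\eta-1\\1-\xi\eta&\eta(2-\xi\eta)\end{pmatrix},\qquad
E=\begin{pmatrix}i&0\\0&1\end{pmatrix},\qquad
g=w\,E^{-1}w^{-1}E .
\]
The entries of $w$ commute and $\det w=1$. Therefore $g$ and $g^{-1}$ are polynomial in $x$. The kinetic operator is
\begin{equation}\label{odd}
K=\pm\,g^*\begin{pmatrix}1-x&0\\0&1\end{pmatrix}g .
\end{equation}

Let us check (i), taking the upper sign. Modulo $x^n$ we have $\xi\eta\equiv1$ and $w\equiv\diag(\xi,\eta)$. Since $i^{-1}\eta(x)\,i=\eta(-x)$,
\[
g\equiv\diag\big(\xi(x)\eta(-x),\,1\big)\equiv\diag\Big(\Big(\frac{1+x}{1-x}\Big)^{1/4},\,1\Big).
\]
It follows that
\[
K\equiv\diag\big(\sqrt{1-x^2},\,1\big),
\]
\[
G=g^{-1}\diag(1+x,\,1-y)\,(g^*)^{-1}\equiv\diag\big(\sqrt{1-x^2},\,1-x^2\big).
\]
Both right-hand sides are even in $x$. Hence $K$ and $G$ are local, and by construction $KG=GK=1-y$.

The reduced matrix of $x$ is off-diagonal and has square $y$. So $1-x$ has a one-dimensional kernel at $y=1$. Conditions (ii) and (iii) follow from Sec.~2, and A is proved. A sum of the actions (\ref{even}) and (\ref{odd}) realizes any spectrum.

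\medskip\noindent\emph{Lowering the order.}
The actions above contain higher derivatives, although by (i) they have no additional solutions. The order can be lowered by Higman's linearization \cite{H}. Given a term $2\langle A_1\Phi,A_2\Phi\rangle$ with local $A_1,A_2$, introduce two new superfields and replace the term by
\[
2\langle\Psi_1,A_1\Phi\rangle+2\langle\Psi_2,A_2\Phi\rangle-2\langle\Psi_1,\Psi_2\rangle .
\]
The local shift $\Psi_1\to\Psi_1+A_2\Phi$, $\Psi_2\to\Psi_2+A_1\Phi$ restores the original term and decouples the new superfields. Conditions (i)--(iii) are therefore preserved.

In the chiral actions, first split off the factor $\prod_i\bar D_i^2$ together with the complex conjugation. Then split off the space-time derivatives one at a time. All the new superfields are chiral. The resulting action has a full superspace term without derivatives and a chiral term with at most one derivative. For $N=1$ its component Lagrangian is of second order.

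\section{CONCLUSION}

Every massive multiplet without central charges, for any $N$ and any superspin, has a real, local, ghost-free action with finitely many fields and off-shell supersymmetry. It is given by (\ref{even}) or (\ref{odd}). For unconstrained superfields without gauge freedom, the sum rules (\ref{rules}) are the only obstruction. They are empty for $N=1$, where (\ref{intaction}) supplies the integer superspins. They exclude every single multiplet for $N\ge2$.

All these theories are free. Unlike \cite{K}, I have not required the limit $m\to0$ to give the standard massless action. The construction of gauge-invariant massive actions with such a limit, posed in \cite{BFK,Za}, is a separate problem and is not solved here.

\begin{thebibliography}{99}
\bibitem{L} E.P.~Likhtman, \emph{Around SuSy 1970}, Nucl. Phys. B (Proc. Suppl.) 101 (2001) 5; the Appendix translates FIAN preprint No.~41 (1971).
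\bibitem{SS} A.~Salam and J.~Strathdee, Nucl. Phys. B80 (1974) 499; S.~Ferrara, C.A.~Savoy and B.~Zumino, Phys. Lett. B100 (1981) 393.
\bibitem{SH} L.P.S.~Singh and C.R.~Hagen, Phys. Rev. D9 (1974) 898 and 910.
\bibitem{Z} Yu.M.~Zinoviev, \emph{Massive $N=1$ supermultiplets with arbitrary superspins}, Nucl. Phys. B785 (2007) 98.
\bibitem{BGKP} I.L.~Buchbinder, S.J.~Gates, S.M.~Kuzenko and J.~Phillips, JHEP 02 (2005) 056, hep-th/0501199.
\bibitem{K} K.~Koutrolikos, \emph{Superspace formulation of massive half-integer superspin}, JHEP 03 (2021) 254, arXiv:2012.12225.
\bibitem{BFK} E.I.~Buchbinder, A.J.~Fegebank and S.M.~Kuzenko, \emph{Gauge-invariant off-shell formulations for 3D massive higher-spin supermultiplets}, arXiv:2604.19155.
\bibitem{Za} N.~Zaigraev, \emph{Gauge-invariant off-shell actions for massive $4D$, $\mathcal N=2$ BPS higher-spin supermultiplets}, arXiv:2612.35496.
\bibitem{Ku} S.M.~Kuzenko, \emph{On massive tensor multiplets}, hep-th/0412190.
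\bibitem{SR} W.~Siegel and M.~Ro\v cek, Phys. Lett. B105 (1981) 275.
\bibitem{WB} J.~Wess and J.~Bagger, \emph{Supersymmetry and Supergravity}, Princeton University Press, 1992.
\bibitem{SG} E.~Sokatchev, Nucl. Phys. B99 (1975) 96; W.~Siegel and S.J.~Gates, \emph{Superprojectors}, Nucl. Phys. B189 (1981) 295.
\bibitem{GSR} M.T.~Grisaru, W.~Siegel and M.~Ro\v cek, Nucl. Phys. B159 (1979) 429.
\bibitem{FSG} T.L.~Curtright, Phys. Lett. B102 (1981) 17; S.~Ferrara, C.A.~Savoy and L.~Girardello, Phys. Lett. B105 (1981) 363.
\bibitem{GS} P.~Gille and T.~Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, Cambridge University Press, 2006, Chs.~2 and 6.
\bibitem{W} S.~Wang, \emph{On the commutator group of a simple algebra}, Amer. J. Math. 72 (1950) 323.
\bibitem{M} J.~Milnor, \emph{Introduction to Algebraic $K$-Theory}, Princeton University Press, 1971.
\bibitem{We} S.~Weinberg, Phys. Rev. 133 (1964) B1318. For complex actions built from fields with undotted indices only, see A.~Ochirov and E.~Skvortsov, arXiv:2207.14597.
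\bibitem{Si} W.~Siegel, Phys. Lett. B85 (1979) 333.
\bibitem{H} G.~Higman, Proc. London Math. Soc. (2) 46 (1940) 231.
\end{thebibliography}

\end{document}
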